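\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\braket}[2]{\langle #1 | #2 \rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\port}{\!:\!}

\newtheorem{Def}{Definition}
\newtheorem{Th}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Rk}{Remark}

\begin{document}

\title{Localizing Quantum Causal Graph Dynamics by Deleting Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a unitary operator over superpositions of graphs, which may rewire the edges but keeps the vertices, and under which information travels at bounded speed. The structure theorem of Arrighi and Martiel expresses it as a product of commuting local gates, followed by a fixed layer of marking gates. We give a direct proof from one observation: deleting a vertex after the evolution amounts to a local rewrite before it. Each gate is a normal-ordered expression in these rewrites, and is local for that reason. The proof needs no generalized tensor product, no equivalence between pictures, and no causality of an extended dynamics. It assumes causality at radius zero only, and gives an explicit radius for the gates.
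\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\begin{center}
{\em From causal evolutions to local gates.}
\end{center}

A reversible evolution with a finite speed of propagation can often be built from reversible local gates. This is known for cellular automata \cite{Kari}, for quantum systems on a fixed graph \cite{ANW}, and for classical graphs that change with time \cite{AMP}. Arrighi and Martiel \cite{AM} treated the case where the graph both changes and lies in a superposition. Their structure theorem writes any vertex-preserving causal unitary $U$ as
$$U\ket{\psi}=\Big(\prod_u\mu_u\Big)\Big(\prod_u K_u\Big)\ket{\psi},$$
where $\mu_u$ toggles a mark on the vertex $u$, and the $K_u$ are commuting local unitaries.

\begin{center}
{\em Where the difficulty lies.}
\end{center}

The gates are easy to write down. Let $U'$ apply $U$ to the unmarked part of a graph, and take $K_u=U'^\dagger\mu_uU'$. The product then telescopes. We take this construction from \cite{AM}, where it is adapted from \cite{ANW,AMP}.

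The work is in showing that $K_u$ is local. In \cite{AM} this takes four propositions: $U\otimes I$ is causal; so is $U'$, through an embedding into two copies of the state space; localization has a dual form; and so does causality. The later theory of quantum networks \cite{QNT,GTT} develops this route into a general calculus of subsystems. What makes the matter delicate is that the neighbourhood of $u$ depends on the state, so that the usual algebra of local operators is not available.

\begin{center}
{\em Idea and result.}
\end{center}

We only ever evolve one kind of operator, namely the deletion of a vertex $w$. Since $w$ is absent afterwards, the neighbourhood that matters is that of the input graph alone. Causality then says that an evolved deletion is an ordinary local rewrite, and local rewrites compose. Now $\mu_u$ can be performed by deleting $u$ and its neighbours and putting them back modified. Hence each matrix element of $K_u$ is a sum of inner products between a rewritten bra and a rewritten ket, and this is the definition of localization.

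This proves the structure theorem with the same gates and from a weaker hypothesis. The argument of \cite{AM} needs causality for disks of radius one, and it is pointed out there that conflicts between ports stand in the way of radius zero. Here radius zero is enough.

\begin{center}
{\em Plan.}
\end{center}

Sec.~\ref{sec:prelim} recalls the state spaces. Sec.~\ref{sec:caus} extracts the one consequence of causality that we need. Sec.~\ref{sec:loc} recalls localization, and Sec.~\ref{sec:rep} proves the theorem. Secs.~\ref{sec:summary} and \ref{sec:landscape} sum up and discuss related methods.

\section{Mathematical preliminaries}\label{sec:prelim}

We follow \cite{AM} for the definitions of graphs, marks, causality and localization, but use none of its results. Fix a nonempty countable set $V$ of names, a finite set $\pi$ of ports, and a finite or countable alphabet $\Sigma$.

\begin{Def}[Graphs and superpositions]
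A \emph{graph} $G$ consists of a finite set $V(G)\subseteq V$, a partial labelling of $V(G)$ by $\Sigma$, and a set of pairwise disjoint \emph{edges} $\{u\port i,v\port j\}$, which are two-element subsets of $V(G)\times\pi$. Graphs form a set $\cG$, which contains the empty graph $\varnothing$ and indexes an orthonormal basis of a Hilbert space $\cH$. An operator $U$ is \emph{vertex-preserving} if $\bra{H}U\ket{G}=0$ whenever $V(H)\neq V(G)$.
\end{Def}

\begin{Def}[Disks]
The set $D(G)^r_v$ consists of $v$ and the vertices at distance at most $r$ from $v$ in $G$. It is $\{v\}$ if $v\notin G$. For $D\subseteq V$, the graph $G_D$ is induced by the vertices in $D$ and their neighbours, with the labels outside $D$ erased. The graph $G-D$ is induced by the vertices outside $D$. We write $G-v$ for $G-\{v\}$.
\end{Def}

A port \emph{faces} $u$ if it belongs to an edge whose other end is at $u$.

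\begin{Def}[Marked graphs]
A \emph{marked graph} is a graph with ports in $\pi\times\{0,1\}$, in which each vertex $u$ carries a bit, its \emph{mark}, equal to the bit of every port that faces $u$. The vertex is called marked if this bit is $1$. Marked graphs form a set $\cG'$ and span a Hilbert space $\cH'$. Setting all bits to $0$ embeds $\cH$ in $\cH'$.
\end{Def}

\noindent{\em Comment.} In \cite{AM} the mark is stored in the label, yet the proof there sorts all vertices, labelled or not, into marked and unmarked. We therefore give unlabelled vertices a mark as well, and $G_D$ retains marks. For a neighbour of $D$ this adds no information, as its mark is visible on the ports facing it.

\begin{Def}[Mark operator]
The \emph{skeleton} of a marked graph is obtained by forgetting all bits; in it a port may carry two edges. A vertex is \emph{blocked} if this happens at some port facing it. The map $\mu_u$ flips the mark of $u$ and the bits of the ports facing $u$, unless $u$ is absent or blocked, in which case it does nothing.
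\end{Def}

\noindent{\bf Soundness.} If $u$ is not blocked, the flipped ports were free, so the result is a marked graph. The skeleton does not change, and so neither does the set of blocked vertices. The $\mu_u$ are thus commuting involutions of $\cG'$, and extend to commuting unitaries of $\cH'$.

\section{Causality}\label{sec:caus}

\begin{Def}[Causality]
The \emph{partial trace} $\rho\mapsto\rho^r_v$ is the linear extension, entry by entry, of
$$\big(\ket{G}\bra{H}\big)^r_v=\ket{G_D}\bra{H_D}\,\braket{H-D}{G-D},$$
where $D=D(G)^r_v\cup D(H)^r_v$. An operator $U$ over $\cH$ is \emph{causal} if for every $m\geq0$ there is an $n\geq0$ such that, for all states $\rho$ and all $v\in V$,
\begin{equation}\label{eq:causal}
(U\rho U^\dagger)^m_v=(U\rho^n_vU^\dagger)^m_v .
\end{equation}
\end{Def}

From now on $U$ is a vertex-preserving unitary over $\cH$ that satisfies (\ref{eq:causal}) for $m=0$ and a fixed $n$. Since $\ket{G}\bra{H}$ is a linear combination of states, (\ref{eq:causal}) applies to it too.

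\begin{Def}[Deletions]
The \emph{star} of a vertex $w$ in a graph, marked or not, consists of $w$ with its label and mark, and of the edges at $w$. Given a star $s$ centred on $w$, let $a_s\ket{G}=\ket{G-w}$ if $w$ has star $s$ in $G$, and $a_s\ket{G}=0$ otherwise.
\end{Def}

As $s$ and $G-w$ determine $G$, this defines a partial isometry.

\begin{Pro}[Causality of deletions]\label{pro:del}
Let $G,H\in\cG$ with $w\notin H$, let $B=D(G)^n_w$, and let $s$ be a star centred on $w$ with all bits $0$. Then
$$\bra{H}U^\dagger a_sU\ket{G}=\bra{H_B}U^\dagger a_sU\ket{G_B}\,\braket{H-B}{G-B}.$$
\end{Pro}

\noindent{\bf Proof.} With $Z$ ranging over the graphs in which $w$ has star $s$, we have
$$\Tr(a_s\rho)=\sum_Z\bra{Z}\rho^0_w\ket{\varnothing}.$$
Indeed, for $\rho=\ket{X}\bra{Y}$ both sides equal $1$ if $w$ has star $s$ in $X$ and $Y=X-w$, and $0$ otherwise. For any other $\rho$ of rank one, the resulting sums converge absolutely by Cauchy--Schwarz.

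So $\Tr(a_s\rho)$ depends only on $\rho^0_w$, and (\ref{eq:causal}) gives $\Tr(a_sU\rho U^\dagger)=\Tr(a_sU\rho^n_wU^\dagger)$ for $\rho=\ket{G}\bra{H}$. This is the claim, because $D(H)^n_w=\{w\}\subseteq B$.\hfill$\Box$

\section{Locality}\label{sec:loc}

\begin{Def}[Localization]
An operator $A$ over $\cH'$ is \emph{$r$-localized} upon $v$ if, for all $G,H\in\cG'$ and with $D=D(G)^r_v\cup D(H)^r_v$,
\begin{equation}\label{eq:local}
\bra{H}A\ket{G}=\bra{H_D}A\ket{G_D}\,\braket{H-D}{G-D}.
\end{equation}
\end{Def}

A graph is determined by $G_D$ and $G-D$. Therefore
$$\Gamma_D\ket{G}=\ket{G_D}\otimes\ket{G-D}$$
defines an isometry from $\cH'$ into the ordinary tensor product $\cH'\otimes\cH'$. Say that a bounded operator $A$ \emph{acts within $D$ on $G$} if
$$\Gamma_DA\ket{G}=(A\otimes I)\,\Gamma_D\ket{G}.$$

\begin{Rk}\label{rk:within}
Suppose that $A$ acts within $D$ on $G$.
\begin{itemize}
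\item[(a)] If $A'$ acts within $D$ on every graph occurring in $A\ket{G}$, then $A'A$ acts within $D$ on $G$, by linearity.
\item[(b)] If $A'$ acts within $D$ on $H$, then $A'^\dagger A$ satisfies (\ref{eq:local}) for these $G,H,D$, because $\Gamma_D$ preserves the inner product of $A'\ket{H}$ with $A\ket{G}$.
\end{itemize}
\end{Rk}

Call $H$ a \emph{$C$-edit} of $G$ if the two graphs differ only in vertices of $C$ and in edges with both ends in $C$.

\begin{Rk}\label{rk:edit}
If $C\subseteq D$, then $H\mapsto H_D$ is a bijection from the $C$-edits of $G$ onto the $C$-edits of $G_D$, and $H-D=G-D$. Indeed, an edit is a choice of the subgraph induced by $C$. The only constraint on this choice is to fit the edges leaving $C$, and these are the same in $G$ and $G_D$.
\end{Rk}

\section{Representation theorem}\label{sec:rep}

Split a marked graph as $G=(G^\circ,G^\bullet)$. Here $G^\circ\in\cG$ is induced by the unmarked vertices, and $G^\bullet$ consists of the marked vertices and the edges that meet them. At an unmarked vertex, $G^\circ$ uses only ports with bit $0$, and $G^\bullet$ only ports with bit $1$. So $G^\circ$ can be replaced by any graph of $\cG$ with the same vertices, and
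$$U'\ket{G^\circ,G^\bullet}=\sum_X\bra{X}U\ket{G^\circ}\;\ket{X,G^\bullet}$$
defines a unitary over $\cH'$: it is a direct sum of restrictions of $U$ to fixed vertex sets. It preserves vertices and marks. Let $b_s=U'^\dagger a_sU'$.

\begin{Pro}[Evolved deletions are local]\label{pro:rewrite}
Let $s$ be a star centred on $w$, let $G\in\cG'$, and let $C=D(G)^{n+1}_w$.
\begin{itemize}
\item[(i)] Only $C$-edits of $G$ occur in $b_s\ket{G}$, and $b_s\ket{G}=0$ unless all vertices appearing in $s$ lie in $C$.
\item[(ii)] For every $D\supseteq C$, $b_s$ acts within $D$ on $G$.
\end{itemize}
\end{Pro}

\noindent{\bf Proof.} If $w$ is marked in $s$, then $a_s$ reads and changes $G^\bullet$ only. It commutes with $U'$, so $b_s=a_s$, and both claims hold since $C$ contains the neighbours of $w$.

Otherwise, split $s$ into a star $s^\circ$ and the set $s^\bullet$ of its edges towards marked vertices. No graph containing $w$ occurs in the range of $b_s$. For $w\notin H$ and $B=D(G^\circ)^n_w$, the definition of $U'$ and Prop.~\ref{pro:del} give
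\begin{equation}\label{eq:three}
\begin{split}
\bra{H}b_s\ket{G}={}&\varepsilon\cdot\bra{H^\circ}U^\dagger a_{s^\circ}U\ket{G^\circ}\\
={}&\varepsilon\cdot\bra{(H^\circ)_B}U^\dagger a_{s^\circ}U\ket{(G^\circ)_B}\\
&\quad\cdot\braket{H^\circ-B}{G^\circ-B}.
\end{split}
\end{equation}
Here $\varepsilon=1$ if the edges of $G^\bullet$ at $w$ are those of $s^\bullet$ and removing them yields $H^\bullet$, and $\varepsilon=0$ otherwise.

(i) Suppose that all three factors are nonzero. By the first, $H^\bullet$ and $G^\bullet$ differ only by $s^\bullet$, which lies inside $C$. The vertices of $(G^\circ)_B$ lie in $C$; by the second factor and vertex preservation, so do those of $s^\circ$ and $(H^\circ)_B$. By the third, every difference between $G^\circ$ and $H^\circ$ belongs to $(G^\circ)_B$ or $(H^\circ)_B$, hence lies inside $C$.

(ii) Let $H$ be a $C$-edit of $G$ with $w\notin H$, and replace $(G,H)$ by $(G_D,H_D)$. As $B\subseteq C\subseteq D$, this changes none of $B$, $C$, $(G^\circ)_B$ and $(H^\circ)_B$. Nor does it change the first and third factors, which depend only on $B$, the star of $w$, and the differences between the two graphs. So $\bra{H}b_s\ket{G}=\bra{H_D}b_s\ket{G_D}$. Summing over the $C$-edits $H$ of $G$, and using Rk.~\ref{rk:edit} together with (i) for both $G$ and $G_D$,
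\begin{align*}
\Gamma_Db_s\ket{G}&=\sum_H\bra{H_D}b_s\ket{G_D}\;\ket{H_D}\otimes\ket{G-D}\\
&=\big(b_s\ket{G_D}\big)\otimes\ket{G-D}.\tag*{$\Box$}
\end{align*}

\begin{Th}[Structure theorem]\label{th:main}
Let $U$ be a vertex-preserving unitary over $\cH$ that is causal, or merely satisfies (\ref{eq:causal}) for $m=0$. Let $n$ be the radius corresponding to $m=0$, and $R=(2|\pi|+1)(n+1)$. There are commuting unitaries $(K_u)_{u\in V}$ over $\cH'$, with $K_u$ being $R$-localized upon $u$, such that for all $\ket{\psi}\in\cH$,
$$U\ket{\psi}=\Big(\prod_{u\in V}\mu_u\Big)\Big(\prod_{u\in V}K_u\Big)\ket{\psi}.$$
\end{Th}

\noindent{\bf Proof.} Let $K_u=U'^\dagger\mu_uU'$. These are commuting unitaries, since the $\mu_u$ are. They preserve vertices, and $K_u$ fixes every graph that does not contain $u$. So both products are finite on each fixed vertex set.

\smallskip
\noindent[{\em The product.}] For $\ket{\psi}\in\cH$ we have
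$$\Big(\prod K_u\Big)\ket{\psi}=U'^\dagger\Big(\prod\mu_u\Big)U\ket{\psi}.$$
Graphs of $\cG$ have no blocked vertex, so $\prod\mu_u$ marks all their vertices. On fully marked graphs, $U'$ is the phase $\lambda=\bra{\varnothing}U\ket{\varnothing}$. As $\mu_u^2=I$, we obtain the formula up to the factor $\bar\lambda$. Multiplying one of the gates by $\lambda$ removes this factor, and affects neither commutation nor localization. It remains to localize $U'^\dagger\mu_uU'$.

\smallskip
\noindent[{\em Normal ordering.}] For $G\ni u$, let $S=D(G)^1_u$, and call the family $p$ of the stars of the vertices of $S$ the \emph{patch} of $G$. Let $a_p$ send $\ket{G}$ to $\ket{G-S}$ if $G$ has patch $p$, and to $0$ otherwise. Deleting the vertices of $S$ one at a time, starting with $u$, gives
$$a_p=a_{s_k}\cdots a_{s_1},\qquad k\leq2|\pi|+1,$$
where the centre $w_i$ of each $s_i$ appears in $s_1$.

The patch tells whether $u$ is blocked. Hence $\mu_u$ leaves $G-S$ alone, and turns $p$ into a patch $\hat p$ that depends on $p$ only. In other words,
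$$\mu_u=I+\sum_p\big(a_{\hat p}^\dagger a_p-a_p^\dagger a_p\big).$$
The sum converges strongly, since its term $p$ is $\mu_u-I$ times the projector onto the graphs with patch $p$. Conjugating by $U'$, and writing $b_p=b_{s_k}\cdots b_{s_1}$,
\begin{equation}\label{eq:normal}
K_u=I+\sum_p\big(b_{\hat p}^\dagger b_p-b_p^\dagger b_p\big).
\end{equation}

\smallskip
\noindent[{\em Localization.}] We claim that every $b_p$ acts within $D$ on $G$ whenever $D\supseteq D(G)^R_u$. Let $C_i=D(G)^{i(n+1)}_u$, so that $C_k\subseteq D$. We show by induction on $i$ that $b_{s_i}\cdots b_{s_1}$ acts within $D$ on $G$ and produces only $C_i$-edits of $G$.

The case $i=1$ is Prop.~\ref{pro:rewrite}. Let $1\leq i<k$ and let $X$ occur in $b_{s_i}\cdots b_{s_1}\ket{G}$. Then $b_{s_1}\ket{G}\neq0$, so $w_{i+1}\in C_1\subseteq C_i$ by Prop.~\ref{pro:rewrite}(i). The edges of $X$ that are not in $G$ lie inside $C_i$, and therefore
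$$D(X)^{n+1}_{w_{i+1}}\subseteq C_{i+1}\subseteq D.$$
Prop.~\ref{pro:rewrite} applied to $X$, with Rk.~\ref{rk:within}(a), completes the induction.

Finally let $D=D(G)^R_u\cup D(H)^R_u$. The identity and all the $b_p$ act within $D$ on both $G$ and $H$. By Rk.~\ref{rk:within}(b), every term of (\ref{eq:normal}) satisfies (\ref{eq:local}), and hence so does $K_u$.\hfill$\Box$

\medskip
\noindent{\em Comment.} There is a further reason to rely on $m=0$ alone: read to the letter, (\ref{eq:causal}) with $m=1$ fails even for $U=I$. On unlabelled vertices $v,x,y$, let $G$ have one edge, from $x$ to $y$, and let $H$ have one edge, from $v$ to $x$. For $\rho=\ket{G}\bra{H}$ we find $\rho^0_v=0$, and $\rho^n_v=\ket{G}\bra{H-y}$ for all $n\geq1$. Thus $(\rho^n_v)^1_v=0\neq\rho^1_v$ for every $n$.

The case $m=0$ does not have this defect. The identity satisfies it with $n=1$: when $D$ contains $v$ and its neighbours in both graphs, $G-v=H-v$ is equivalent to $G_D-v=H_D-v$ together with $G-D=H-D$. Theorem~\ref{th:main} therefore stands however the cases $m\geq1$ are amended, provided the case $m=0$ is kept.

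\section{Summary and future work}\label{sec:summary}

Causality was used once, to read the entries $\bra{Z}\cdot\ket{\varnothing}$ of (\ref{eq:causal}) at $m=0$. These entries say that an evolved deletion is a local rewrite, and Eq.~(\ref{eq:normal}) builds the gates out of such rewrites. We never had to show that $U'$ is causal, or that conjugation by $U'$ preserves localization in general.

Two questions are left aside.
\begin{itemize}
\item The factor $2|\pi|+1$ in $R$ comes from deleting the neighbours of $u$ one after another. The theorem of \cite{AM} does not specify its radius, and we have not tried to optimize ours.
\item Vertex preservation served to define $U'$ and to confine the rewrites to $C$. It would be interesting to know what replaces deletion when vertices can split and merge, as they do in \cite{QNT}.
\end{itemize}

\section{Landscape of related methods}\label{sec:landscape}

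\noindent{\em Conjugated gates.} Arrighi, Nesme and Werner \cite{ANW} obtain their gates by conjugating a swap with the evolution. Arrighi, Martiel and Perdrix \cite{AMP} conjugate a marking operation on classical graphs. The operators $\mu_u$, $U'$ and $K_u$ used above are those of \cite{AM}; our contribution is the proof that $K_u$ is localized. In \cite{AM} the causality of $U'$ is inferred in one line from that of $U\otimes I$. That step hides a subtlety, since the unmarked neighbours of a marked vertex can be far apart in $G^\circ$. Deleting them one by one is what takes care of this here.

{\em Quantum networks.} Arrighi, Durbec and Wilson \cite{QNT,GTT} prove a block decomposition in a different model, where edges are encoded in vertex names and marking toggles a single bit. Their proof rests on a theory of restrictions, generalized tensors and consistency conditions, which is of interest well beyond that theorem. They also observe that the partial trace of \cite{AM} does not preserve positivity \cite{GTT}. Our argument uses only its linearity.

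{\em Evolving generators.} On a fixed lattice it is standard to describe a quantum cellular automaton by the images of its one-cell operators \cite{SW}. For fermions, Farrelly and Short \cite{FS} derive a local decomposition by working with creation and annihilation operators. Vertex deletions play the part of annihilators here, with the added benefit that they fix the relevant neighbourhood in advance.

{\em Operator forms of graph rewriting.} Writing a rewrite rule as annihilations followed by creations is a familiar device in stochastic graph rewriting \cite{Mjolsness,BDGH}. Our expansion of $\mu_u$ is an instance of it.

\end{document}
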